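\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{On orthogonal polynomials of finite Sheffer A-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all orthogonal polynomials of finite Sheffer A-type, which extends
Meixner's classification for type zero to every type. They are the Hermite,
Laguerre, Charlier and Meixner polynomials and explicit modifications of the
last three families. We construct the lowering operators and show that each
type occurs in only finitely many families.
\end{abstract}

\section{Introduction}

In \cite{Sheffer} I.M. Sheffer attached to every sequence of polynomials
$\{p_n\}_{n=0}^\infty$ with $\deg p_n=n$ the unique operator
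\be\label{J}
J=\sum_{k=0}^{\infty}T_k(x)D^{k+1},\qquad D=\frac{d}{dx},\quad \deg T_k\le k,
\ee
for which $Jp_n=p_{n-1}$. The sequence is of {\em A-type $m$} if
$\max_k\deg T_k=m$, and of infinite type if these degrees are unbounded. By
the results of J. Meixner \cite{Meixner} and Sheffer, the infinite orthogonal
sequences of type zero are the Hermite, Laguerre, Charlier, Meixner and
Meixner--Pollaczek polynomials. They form the {\em Meixner class}.

This leaves the problem of finding the orthogonal polynomials of type $m>0$.
For the background of this and related characterization problems see
\cite{AlSalam} and \cite[Chapter 10 and Section 24.7]{Ismail}.

The earlier results known to us prescribe either a generating function or the
shape of $J$. In \cite{HR} and \cite{Goldberg} the type is studied for
sequences generated by $A(t)\psi(xt)$ and $A(t)\psi(xB(t))$. In \cite{LM},
\cite{MM} and \cite{ES} one asks which orthogonal polynomials are lowered by
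particular operators, such as $2DxD+\varepsilon D$ or $D(1-D)^{-1}$.

Here we solve the problem for all $m$, without either restriction and without
positivity or convergence assumptions. Outside the Meixner class, the solutions
are the Laguerre weights with integer parameter plus a distribution at the
origin, and three families of discrete weights. To each solution we attach a
polynomial $\tau$, of degree $d$ say. We show that every type $m\ge 2d$ is
attained, that $2d$ is the least type if $\tau(\nu)$ and $\tau(\nu+1)$ are
coprime, and that $d$ is always bounded in terms of $m$.

The weights themselves are known from the theory of Krall polynomials. For the
modified Laguerre weights see \cite{KK} and \cite{GHH}. The discrete weights
were introduced by A.J. Dur\'an \cite{D1,D2}; see also \cite{DdI}.

In \cite{CS} K. Castillo and B. Shapiro recently classified the orthogonal
polynomials which are eigenfunctions of a differential operator of finite
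order. Like them, we first prove that the recurrence coefficients are rational
and then bound their growth. Their arguments for these steps use the eigenvalue
equation and its finite order, neither of which is available here. Our
description by local conditions is the one used by G. Wilson \cite{Wilson} for
bispectral operators of rank one; see also \cite{CH} and \cite{HI}.

\section{Definitions and notations}

We write $\N=\{0,1,2,\ldots\}$ and $\partial=d/dt$. Power series are formal. The
degree of a rational function is its order of growth at infinity.

Throughout, $u$ is a quasi-definite linear functional on $\C[x]$. Its monic
orthogonal polynomials satisfy
$$xP_n=P_{n+1}+b_nP_n+nc_{n-1}P_{n-1},\qquad c_n\ne0,\quad n\in\N .$$
We put
$$f(t)=\langle u,e^{xt}\rangle,\qquad
f_n(t)=\frac{n!\,P_n(\partial)f(t)}{\langle u,P_n^2\rangle}=t^n+O(t^{n+1}).$$
The $f_n$ form a basis of $V=\C[\partial]f$. Orthogonality gives
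$e^{xt}=\sum_nP_n(x)f_n(t)/n!$ and
\be\label{rec}
f_n'=nf_{n-1}+b_nf_n+c_nf_{n+1}.
\ee

The type of a sequence depends on its normalization. We say that $u$ {\em admits
type $m$} if some normalization of $\{P_n\}$ has A-type $m$. This means that an
operator (\ref{J}) with $\max\deg T_k=m$ satisfies $JP_n=\gamma_nP_{n-1}$ with
$\gamma_n\ne0$ for $n\ge1$. Two functionals are {\em equivalent} if they differ
by a constant factor and a complex affine change of variable. This replaces
$f(t)$ by $\kappa e^{\mu t}f(\lambda t)$, $\kappa\lambda\neq0$, and preserves
the admitted types.

We have $Je^{xt}=Re^{xt}$, where $R=\sum_kt^{k+1}T_k(\partial)$ is a
differential operator in $t$ of order $m$. The operators which arise in this
way are exactly those of the form
\be\label{Rform}
R=\sum_{i\ge1}t^ig_i(t\partial),\qquad g_i\ \mbox{polynomials},\quad\max\deg g_i=m .
\ee
By the expansion of $e^{xt}$, the relations $JP_n=\gamma_nP_{n-1}$ are equivalent to
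\be\label{R}
Rf_n=r(n)f_{n+1},\qquad r(n)=\frac{\gamma_{n+1}}{n+1}\ne0,\quad n\in\N .
\ee
Comparison of lowest terms shows that every operator of order $m$ with
coefficients in $\C((t))$ which satisfies (\ref{R}) has the form (\ref{Rform}),
and that $r=g_1$. In particular $\gamma_n=\gamma(n)$, where
$\gamma(\nu)=\nu r(\nu-1)$ is a nonconstant polynomial.

A {\em local functional} at $\zeta\in\C$ is a finite linear combination of the
functionals $\pi\mapsto\pi^{(j)}(\zeta)$ on $\C[z]$. Its order is the largest
$j$ that occurs. Given $q(z)=1+q_1z+q_2z^2$ and $\ell(z)=\ell_0+\ell_1z$, define
$H(t)$ and $A(t)$ by
\be\label{HA}
H'=q(H),\quad H(0)=0,\qquad A'=\ell(H)A,\quad A(0)=1 .
\ee
We call $u$ {\em admissible} if, for some $q$ and $\ell$,
\be\label{adm}
V=\{A(t)\pi(H(t)):\pi\in U\},
\ee
where $U\subset\C[z]$ is the common kernel of finitely many local functionals,
each at a zero of $q$. This property is invariant under equivalence.

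Let $u$ be admissible, let $L$ be the codimension of $U$, and write
$f_n=A\,\pi_n(H)$. The derivative $\partial$ acts on $U$ as
$X=q(z)\,d/dz+\ell(z)$. If $q_2j+\ell_1=0$ for some $j\ge\deg\pi_0$, then $X$
preserves the polynomials of degree at most $j$. This is impossible, since
$U=\C[X]\pi_0$ has infinite dimension. Hence $\deg\pi_n=n+\deg\pi_0$, and
therefore
\be\label{deg}
\pi_n=z^n+O(z^{n+1}),\qquad \deg\pi_n=n+L,\qquad q_2j+\ell_1\ne0\quad(j\ge L).
\ee

\section{Generalizations of the Meixner class}

We now list the admissible functionals. We normalize $q$ by scaling $t$, and we
choose $\ell_0$ by translating $x$. For a finite set $F$ let
$\Pi_F(x)=\prod_{j\in F}(x-j)$. Note that $U\supset q^N\C[z]$ for large $N$.

\medskip
{\em Case 1: $q=1$.} Here $H=t$ and $L=0$. By (\ref{deg}), $f$ is a multiple of
$A$ and $\ell_1\ne0$. So $f$ is equivalent to $e^{t^2/2}$, which is admissible.

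\medskip
{\em Case 2: $q=(1+z)^2$.} Put $y=1+H=(1-t)^{-1}$. We may take $A=y^\beta$. We
have $\partial y^\lambda=\lambda y^{\lambda+1}$, and $y^{\beta+N}\in V$ for large
$N$. If $\beta\notin\Z$, then $f=p_1(\partial)y^\beta$ for a polynomial $p_1$
which must divide $x^N$. So $f$ is a multiple of a power of $y$. If
$\beta\in\Z$, then $f=p_1(\partial)y+p(t)$ with polynomials $p_1$ and $p$. The
polar parts at $t=1$ show again that $p_1$ is a nonzero monomial.

Conversely, $f=y^\beta$ with $\beta\notin-\N$ gives $V=y^\beta\C[y]$. If
$f=y^\beta+p(t)$ with $\beta$ a positive integer and $p\neq0$, then
$y^N\C[y]\subset V\subset y^{-\deg p}\C[y]$ for large $N$. Both are admissible.

\medskip
{\em Case 3: $q=1+z$.} Put $y=1+H=e^t$. We may take $A=e^{a(y-1)}$, and $a\ne0$
by (\ref{deg}). Since
$$\partial(\partial-1)\cdots(\partial-N+1)A=a^Ny^NA,$$
the map $p\mapsto p(\partial)A$ is a bijection from $\C[x]$ onto $A\,\C[y]$. From
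$y^NA\in V$ it follows that $f$ is a multiple of $\Pi_F(\partial)A$ with
$F\subset\N$. Conversely, for such $f$ the space $V$ consists of the elements of
$A\,\C[y]$ in which the coefficients of $y^j$, $j\in F$, vanish. These are local
conditions at $z=-1$.

\medskip
{\em Case 4: $q$ has two distinct zeros $z_1,z_2$.} After scaling $t$ we have
$y=(H-z_1)/(H-z_2)=ae^t$, where $a=z_1/z_2$ can be any number other than $0$
and $1$. We may take $A$ proportional to $(1-y)^{-\beta}$. Then
$${\cal M}=A\,\C[H]=(1-y)^{-\beta}\,\C[(1-y)^{-1}].$$
After fixing branches, each $g\in{\cal M}$ has expansions
$$\sum_{x\in\N}\alpha_x(g)y^x\quad\mbox{at }y=0,\qquad
\sum_{x\in-\beta-\N}\tilde\alpha_x(g)y^x\quad\mbox{at }y=\infty .$$
The $\alpha_x$ form a basis of the local functionals at $z_1$, and
$\alpha_x(\partial g)=x\alpha_x(g)$. The same holds for the $\tilde\alpha_x$ at
$z_2$. Since $V$ is stable under $\partial$, admissibility means that $V$ is the
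common kernel in ${\cal M}$ of finitely many of the $\alpha_x$ and
$\tilde\alpha_x$.

Let $\beta\notin-\N$. Then $p\mapsto p(\partial)A$ is a bijection from $\C[x]$
onto ${\cal M}$. It turns $\alpha_x$ and $\tilde\alpha_x$ into nonzero multiples
of $p\mapsto p(x)$. So the admissible $f$ are exactly the multiples of
$\Pi_F(\partial)A$ with $F\subset\N\cup(-\beta-\N)$.

Let $\beta=-k$ with $k\in\N$. Put $\alpha_x=0$ for $x<0$ and $\tilde\alpha_x=0$
for $x>k$. The elements of ${\cal M}$ are now rational in $y$. Partial fractions
show that $\chi_g(x)=\alpha_x(g)-\tilde\alpha_x(g)$ is a polynomial in $x\in\Z$,
which is zero only if $g\in\C[y]$. For large $N$ the space $V$ contains
$g=y^N(1-y)^{k-2N}$. Hence $\chi_f$ divides
$$\chi_g(x)=\binom{x+N-k-1}{2N-k-1},$$
and we may assume that $\chi_f=\Pi_F$ with $F\subset\Z$. For $0\le x\le k$ the
restrictions of $\alpha_x$ and $\tilde\alpha_x$ to $\C[\partial]f$ are linearly
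dependent. The annihilator of $V$ is spanned by some of the $\alpha_x$ and
$\tilde\alpha_x$, so one of these two restrictions is zero. Thus $\alpha_x(f)$
equals $0$ or $\Pi_F(x)$, and it equals $\Pi_F(x)$ for $x>k$. Therefore
$f=\sum_{x\in\N\setminus E}\Pi_F(x)y^x$ with $E$ finite.

Conversely, take such an $f$ and choose $k$ with $E\subset[0,k]$. Let
$V'\subset{\cal M}$ be the common kernel of those $\alpha_x$ ($x\ge0$) and
$\tilde\alpha_x$ ($x\le k$) which vanish at $f$. They are finite in number, and
$V\subset V'$. Let $g\in V'$. Then $\chi_g$ vanishes on $F$, so
$\chi_g=p\,\Pi_F$ for a polynomial $p$, and $g-p(\partial)f\in V'\cap\C[y]$. For
each $x$, one of $\alpha_x$ and $\tilde\alpha_x$ vanishes on $V'$, while the two
agree on $\C[y]$. Hence $g=p(\partial)f$ and $V'=V$.

\medskip
The four cases together give the following list.

\medskip
{\bf Proposition.} {\em A quasi-definite functional is admissible if and only
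if, up to equivalence, $f$ is one of the following functions, where $E$ and $F$
are finite and possibly empty:
\begin{enumerate}
\item[(i)] $e^{t^2/2}$;
\item[(ii)] $(1-t)^{-\beta}+p(t)$, where $\beta\notin-\N$, $p$ is a polynomial,
and $p=0$ unless $\beta$ is a positive integer;
\item[(iii)] $\Pi_F(\partial)\exp(ae^t)$, where $a\ne0$ and $F\subset\N$;
\item[(iv)] $\Pi_F(\partial)(1-ae^t)^{-\beta}$, where $a\ne0,1$,
$\beta\notin-\N$ and $F\subset\N\cup(-\beta-\N)$;
\item[(v)] $\Pi_F(\partial)\bigl[(1-ae^t)^{-1}-\sum_{x\in E}a^xe^{xt}\bigr]$,
where $a\ne0,1$, $E\subset\N$ and $F\subset\Z$.
\end{enumerate}}

For $\beta>0$, (ii) is the weight $x^{\beta-1}e^{-x}/\Gamma(\beta)$ plus a
distribution supported at $0$. The functionals (iii), (iv) and (v), with $|a|<1$
in the last two cases, have the weights
$$\Pi_F(x)\frac{a^x}{x!}\ \mbox{ on }\N,\qquad
\Pi_F(x)\frac{(\beta)_xa^x}{x!}\ \mbox{ on }\N,\qquad
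\Pi_F(x)a^x\ \mbox{ on }\N\setminus E .$$
The Meixner--Pollaczek polynomials correspond to (iv) with $|a|=1$ and
$F=\emptyset$.

\section{The lowering operator}

Let $u$ be admissible. The map $\pi\mapsto A\,\pi(H)$ identifies differential
operators over $\C((z))$ with those over $\C((t))$ and preserves their order. So
we look for an operator $R$ in the variable $z$ with $R\pi_n=r(n)\pi_{n+1}$. We
write $\theta=z\,d/dz$.

Choose a basis $\omega_1,\ldots,\omega_L$ of the annihilator of $U$, with
$\omega_i$ local at $\zeta_i$, such that functionals at the same point have
distinct orders. These orders will be called the {\em gaps} at that point. Since
$\zeta_i\ne0$, we have $\omega_i(z^n)=\zeta_i^np_i(n)$ with polynomials $p_i$.
Define
\be\label{tau}
\tau(\nu)=\det\left(\zeta_i^{\,j}p_i(\nu+j)\right)_{1\le i\le L,\ 0\le j<L},
\qquad d=\deg\tau .
\ee
By (\ref{deg}), $U$ contains no nonzero combination of $z^n,\ldots,z^{n+L-1}$.
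Hence $\tau(n)\ne0$ for $n\in\N$. If $G_\zeta$ is the set of gaps at $\zeta$ and
$L_\zeta=|G_\zeta|$, then
\be\label{d}
d=\sum_\zeta d_\zeta,\qquad d_\zeta=\sum_{g\in G_\zeta}g-\binom{L_\zeta}{2};
\ee
compare \cite[Lemma 3.4]{DdI}. To see this, replace the basis
$1,z,\ldots,z^{L-1}$, which indexes the columns, by the polynomials
$(z-\zeta)^l\prod_{\zeta'\ne\zeta}(z-\zeta')^{L_{\zeta'}}$ with $0\le l<L_\zeta$.
Multiply the row $(\zeta,g)$ by $\nu^{L_\zeta-g}$ and the column $(\zeta,l)$ by
$\nu^{l-L_\zeta}$. As $\nu\to\infty$ the matrix tends to a block diagonal one.
Up to nonzero row and column factors its blocks are
$\bigl(g(g-1)\cdots(g-l+1)\bigr)_{g,l}$, and these are nonsingular.

Add the column $j=L$ to the matrix in (\ref{tau}). Let $k_j(\nu)$ be the minor
without column $j$, multiplied by $(-1)^j/(\zeta_1\cdots\zeta_L)$. Then
$k_0(\nu)=\tau(\nu+1)$, the polynomial $k_L$ is a nonzero constant multiple of
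$\tau$, and
\be\label{kj}
\sum_{j=0}^Lk_j(\nu)\zeta_i^{\,j}p_i(\nu+j)=0,\qquad i=1,\ldots,L.
\ee
Let $M_i(\nu)$ be the cofactor of the entry $(i,0)$ in (\ref{tau}), and put
$$K=\sum_{j=0}^Lz^jk_j(\theta),\qquad
Q=\sum_{i=1}^LM_i(\theta)\,\frac1{1-z/\zeta_i}\,p_i(\theta).$$
If $L=0$ we put $\tau=K=Q=1$. By (\ref{kj}) we have $Kz^n\in U$, so (\ref{deg})
gives
\be\label{Kz}
Kz^n=\tau(n+1)\pi_n .
\ee
This triangular system is inverted by the formula
\be\label{inv}
QK=\tau(\theta)\tau(\theta+1).
\ee
Indeed, for $L\geq1$ the coefficient of $z^{n+l}$ in $QKz^n$ is
$$\sum_{j=0}^{\min(l,L)}k_j(n)\sum_{i=1}^LM_i(n+l)\zeta_i^{\,j-l}p_i(n+j).$$
For $l=0$ this equals $\tau(n+1)\tau(n)$. For $1\le l<j\le L$ the inner sum is a
determinant with two equal columns. So for $l\ge1$ the outer sum may be extended
to $j=L$, and then it vanishes by (\ref{kj}).

We now exchange the factors, as in a bispectral Darboux transformation
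\cite{BHY}. For any polynomial $h$, (\ref{Kz}) and (\ref{inv}) show that
\be\label{sol}
R=Kz\,h(\theta)Q\quad\mbox{satisfies}\quad
R\pi_n=h(n)\tau(n)\tau(n+2)\,\pi_{n+1}.
\ee
With $h=1$ this proves the sufficiency in our main result.

\medskip
{\bf Theorem 1.} {\em The orthogonal polynomials of a quasi-definite functional
$u$ have finite A-type in some normalization if and only if $u$ is equivalent to
one of the functionals (i)--(v).}

\medskip
The necessity is proved in section 5. We first examine which types occur. Recall
that finite type requires $\gamma_n=nr(n-1)$ for a polynomial $r$.

\medskip
{\bf Theorem 2.} {\em Let $u$ be admissible, let $r$ be a polynomial without
zeros in $\N$, and define $J$ by $JP_n=nr(n-1)P_{n-1}$.
\begin{enumerate}
\item[(a)] The type is finite if and only if $K\tau(\theta+2)$ is a right
divisor of $Kz\,r(\theta)\tau(\theta+1)$ in $\C(z)[\theta]$. It is then equal to
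$\deg r$.
\item[(b)] This holds whenever $\tau(\nu)\tau(\nu+2)$ divides $r(\nu)$. So $u$
admits every type $m\ge2d$.
\item[(c)] If $\tau(\nu)$ and $\tau(\nu+1)$ are coprime, it holds for no other
$r$. So $u$ admits exactly the types $m\ge2d$.
\end{enumerate}}

{\bf Proof.} By (\ref{Kz}), the relations (\ref{R}) are equivalent to
\be\label{div}
RK\tau(\theta+2)=Kz\,r(\theta)\tau(\theta+1).
\ee
Right division is unique, so a solution $R$ has rational coefficients. Its order
is $m=\deg r$ and its leading term is a constant times $z\theta^m$. This proves
(a), and (b) follows from (\ref{sol}).

For (c), put $\rho(\nu)=r(\nu)\tau(\nu+1)/\tau(\nu+2)$, so that
$RKz^\nu=\rho(\nu)Kz^{\nu+1}$. The function $z^{-\nu}RKz^\nu$ is a polynomial in
$\nu$. Hence so is $\rho(\nu)k_L(\nu+1)$, and coprimality gives
$r(\nu)=r_1(\nu)\tau(\nu+2)$ with a polynomial $r_1$. Now expand $R$ at
$z=\infty$. The highest coefficient of $RKz^\nu$ is divisible by $k_L(\nu)$. So
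$\tau(\nu)$ divides $\rho(\nu)\tau(\nu+1)=r_1(\nu)\tau(\nu+1)^2$, and therefore
it divides $r_1$. \hfill$\Box$

\medskip
Without the coprimality condition there is still a lower bound for the type.

\medskip
{\bf Theorem 3.} {\em If an admissible functional admits type $m\ge1$, then
$d\le2(m-1)^2(2m-1)^2$.}

\medskip
{\bf Proof.} Fix a zero $\zeta$ of $q$. We take the function $y$ of section 3 as
a local coordinate at $\zeta$; at $z_2$ we first replace $y$ and $a$ by their
reciprocals. The closure $\hat U$ of $U$ in $\C[[y]]$ is the common kernel of the
$\omega_i$ at $\zeta$, and it is stable under $R$ and $X$. The orders of
vanishing of its elements form the set $S=\N\setminus G_\zeta$. By (\ref{d}),
$d_\zeta$ is the number of pairs $s<g$ with $s\in S$ and $g\in G_\zeta$.

Let $\varepsilon(j)$ be the number of $s\in S$ with $s+j\notin S$. Since
$G_\zeta$ is finite, $\varepsilon(-j)=\varepsilon(j)+j$. If an operator
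$\sum_jy^je_j(y\,d/dy)$ of order at most $m$ preserves $\hat U$, and $j$ is the
least index with $e_j\ne0$, then $e_j(s)=0$ for all $s$ counted by
$\varepsilon(j)$. Hence $\varepsilon(j)\le m$.

The leading term of $R$ is a multiple of $z\theta^m$ and $\zeta\ne0$, so for $R$
this least index satisfies $j\le-m$. It follows that $j=-m$ and
$\varepsilon(m)=0$. Thus $S+m\subset S$.

We claim that $\varepsilon(1-m)\le2m-1$. In case 2 we have $X=y^2d/dy+\beta y$.
The commutator $[X,R]$ has order $m$, contains only indices $j\ge1-m$, and its
coefficient of $(d/dy)^m$ has a simple zero at $y=0$. So its least index is
$1-m$, and the claim follows.

In cases 3 and 4, multiplication by a unit turns $\hat U$ into the closed span
of the $y^s$, $s\in S$. After the corresponding conjugation of $R$, we therefore
have $\varepsilon(j)\le m$ for {\em every} $j$ with $e_j\ne0$. The coefficient of
$(d/dy)^m$ in $R$ is a multiple of $z^{m+1}(dy/dz)^m$. This is a multiple of
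$(y-1)^{m+1}$ in case 3 and of $(y-a)^{m+1}(y-1)^{m-1}$ in case 4. In the first
polynomial the coefficient of $y$ is nonzero. In the second, the coefficients of
$y$ and $y^{2m-1}$ are nonzero multiples of $m+1+(m-1)a$ and $(m+1)a+m-1$, which
cannot both vanish. So $\varepsilon(1-m)\le m$ or $\varepsilon(m-1)\le m$, and
the claim follows again.

Since $S+m\subset S$, we obtain $\varepsilon(1)\le\varepsilon(1-m)\le2m-1$. The
gaps above $\min S$ form $\varepsilon(1)$ runs of consecutive integers, and so do
the elements of $S$ below the largest gap. Each run has length less than $m$.
Hence $d_\zeta\le(m-1)^2(2m-1)^2$, and $q$ has at most two zeros. \hfill$\Box$

\section{Proof of theorem 1}

Assume (\ref{Rform}) and (\ref{R}). By the proposition it suffices to show that
$u$ is admissible. Write $f_n=t^n\sum_{i\ge0}w_i(n)t^i$, with $w_0=1$ and
$w_{-1}=0$. For $i\ge1$, (\ref{R}) and (\ref{rec}) give
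\begin{align}
r(n)w_i(n+1)-r(n+i)w_i(n)&=\sum_{l<i}g_{i+1-l}(n+l)w_l(n),\label{w1}\\
(n+i+1)w_i(n+1)-(n+1)w_i(n)&=b_{n+1}w_{i-1}(n+1)+c_{n+1}w_{i-2}(n+2).\label{w2}
\end{align}

\medskip
{\bf Step 1.} {\em Each of the sequences $w_i$, $b$, $c$ agrees with a rational
function for large $n$.}

\medskip
Let ${\cal S}$ be the ring of complex sequences modulo those which vanish for
large $n$. It contains $\C(n)$. Let $\sigma$ be the shift $n\mapsto n+1$. We call
a $\sigma$-stable $\C(n)$-subalgebra {\em simple} if it has no nonzero proper
$\sigma$-stable ideal. We use a standard fact from the theory of summation,
compare \cite{Karr}: if ${\cal B}_0$ is simple, $v\notin{\cal B}_0$ and
$\sigma v-v\in{\cal B}_0$, then ${\cal B}_0[v]$ is a polynomial ring in $v$ and
is simple.

For a proof, extend $\sigma$ to the polynomial ring ${\cal B}_0[T]$ by
$\sigma T=T+\sigma v-v$. Take a nonzero stable ideal, and let $e$ be the least
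degree of its nonzero elements. By simplicity it contains a monic element
$P=T^e+pT^{e-1}+\cdots$, and then $\sigma P=P$. If $e\ge1$, this makes $p+ev$
constant, contrary to $v\notin{\cal B}_0$. So the ideal is the whole ring. In
particular the kernel of $T\mapsto v$ is zero.

Put $r_i(n)=r(n)r(n+1)\cdots r(n+i-1)$ and $v_i=w_i/r_i$. By (\ref{w1}) we have
$\sigma v_1-v_1\in\C(n)$ and $\sigma v_2-v_2\in\C(n)[v_1]$. So
${\cal B}=\C(n)[v_1,v_2]$ is stable under $\sigma^{\pm1}$, and it is a polynomial
ring over $\C(n)$ in none, one or both of $v_1,v_2$. It contains $b$ and $c$, by
(\ref{w2}) for $i=1,2$. As a linear system for $w_i(n+1)$ and $w_i(n)$, the
equations (\ref{w1}), (\ref{w2}) have the nonzero determinant
$\gamma(n+i+1)-\gamma(n+1)$. By induction all $w_i$ lie in ${\cal B}$. It remains
to prove that ${\cal B}=\C(n)$.

We note that
\be\label{poly}
v\in{\cal B},\quad 0\ne p\in\C[T],\quad p(\sigma)v\in\C[n]
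\quad\Longrightarrow\quad v\in\C[n].
\ee
Indeed, $\C[\sigma]v$ has finite dimension. If $\lambda$ is an eigenvalue of
$\sigma$ on it, then the lexicographically leading coefficient of an eigenvector
is a nonzero rational function $s$ with $s(n+1)=\lambda s(n)$. So $\lambda=1$,
and a power of $\sigma-1$ annihilates $v$.

Suppose that ${\cal B}\ne\C(n)$. Let $\delta$ be the partial derivative with
respect to the last variable adjoined. It is $\C(n)$-linear and commutes with
$\sigma$. Either $\delta v_1=1$, or $\delta v_1=0$ and $\delta v_2=1$. The series
$\delta f_n=t^n\sum_i(\delta w_i)t^i$ satisfies the linear equation (\ref{R}),
and so does $r_k(n)f_{n+k}$ for each $k$. If a solution of (\ref{R}) begins with
$w(n)t^{n+k}$, then $w/r_k$ is constant. By successive subtraction we find
$$\delta f_n=\sum_{k\ge1}\varphi_kr_k(n)f_{n+k},\qquad\varphi_k\in\C,$$
where either $\varphi_1=1$, or $\varphi_1=0$ and $\varphi_2=1$.

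Apply $\delta$ to (\ref{rec}) and compare the coefficients of
$f_n,\ldots,f_{n+3}$. With $\hat c=c/r$, and with $\equiv$ for equality modulo
$\C[n]$, we obtain
\begin{align}
\varphi_1(\sigma-1)\gamma&=\delta b,\label{e0}\\
\varphi_2(\sigma^2-1)\gamma+\varphi_1(\sigma-1)b&=\delta\hat c,\label{e1}\\
\varphi_2(\sigma^2-1)b+\varphi_1(\sigma-1)\hat c&\equiv0,\label{e2}\\
\varphi_3(\sigma^3-1)b+\varphi_2(\sigma^2-1)\hat c&\equiv0.\label{e3}
\end{align}
Let $\varphi_1=0$ and $\varphi_2=1$. By (\ref{e2}), (\ref{e3}) and (\ref{poly}),
$b$ and $\hat c$ are polynomials. Then (\ref{e1}) gives $(\sigma^2-1)\gamma=0$,
which is false.

Let $\varphi_1=1$. By (\ref{e0}), $b$ is not a polynomial. Elimination of
$\hat c$ from (\ref{e2}) and (\ref{e3}) gives
$$\left[\varphi_2^2(\sigma+1)(\sigma^2-1)-\varphi_3(\sigma^3-1)\right]b\equiv0.$$
By (\ref{poly}) the polynomial in brackets is zero, so $\varphi_2=\varphi_3=0$.
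Now (\ref{e2}) makes $\hat c$ a polynomial, and (\ref{e1}) makes $b$ constant.
This contradiction completes step 1.

\medskip
From now on $w_i(\nu)$, $b(\nu)$ and $c(\nu)$ denote these rational functions.
The series $\psi_\nu=t^\nu\sum_iw_i(\nu)t^i$ satisfies (\ref{rec}) and (\ref{R})
identically in $\nu$. Recall that $r$ has no zeros in $\N$. So (\ref{w1}), with
induction upwards in $i$ and downwards in $n$, shows that the $w_i$ have no
poles in $\N$ and that $\psi_n=f_n$ for all $n\in\N$.

\medskip
{\bf Step 2.} {\em The functions $w_i$ have a common polynomial denominator.}

\medskip
From (\ref{rec}) and (\ref{R}) we get
$$\partial R\psi_\nu=\gamma(\nu+1)\psi_\nu+b(\nu+1)R\psi_\nu+\hat c(\nu+1)R^2\psi_\nu .$$
Hence
\be\label{res}
\bigl[\gamma(\nu+i+1)-\gamma(\nu+1)\bigr]w_i(\nu)\in
\sum_{l<i}\C[\nu,b(\nu+1),\hat c(\nu+1)]\,w_l(\nu).
\ee
Let $o(\alpha)\in[0,\infty]$ be the supremum over $i$ of the pole order of $w_i$
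at $\alpha\in\C$. By (\ref{w1}),
\be\label{ord}
o(\alpha+1)\le o(\alpha)+\mathrm{ord}_\alpha r .
\ee
For large real $s$ the function $|\gamma(\alpha+s)|$ is strictly increasing. So
(\ref{res}) gives $o(\alpha+k)=0$ for all large integers $k$.

We claim that also $o(\alpha-k)=0$ for all large $k$. Otherwise (\ref{ord}) shows
that $o(\alpha-k)>0$ for all large $k$. Let $i_k\ge1$ be the least index for
which $w_{i_k}$ has a pole at $\alpha-k$. By (\ref{w1}) we have $i_{k+1}\le i_k$
for large $k$, so $i_k$ is eventually a constant $i$. Then (\ref{res}) forces
$\gamma(\nu+i+1)=\gamma(\nu+1)$ at infinitely many points $\nu=\alpha-k$, which
is impossible.

Together with (\ref{ord}) this shows that $o$ is finite everywhere, has finite
support in each class $\alpha+\Z$, and vanishes on every class which contains no
zero of $r$. This proves step 2. We denote the monic least common denominator by
$\tau_0$. It has no zeros in $\N$.

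\medskip
{\bf Step 3.} {\em We have $\deg b\le1$ and $\deg c\le1$.}

\medskip
Put $\eta=\max\{0,\ \deg b-1,\ \frac12(\deg c-1)\}\in\frac12\Z$ and
$$q_1=\lim_{\nu\to+\infty}\frac{b(\nu)}{\nu^{1+\eta}},\qquad
q_2=\lim_{\nu\to+\infty}\frac{c(\nu)}{\nu^{1+2\eta}},\qquad q(z)=1+q_1z+q_2z^2 .$$
Write $\psi_\nu=t^\nu\exp\sum_{i\ge1}\lambda_i(\nu)t^i$, with rational
$\lambda_i$. Then (\ref{rec}) becomes
\be\label{log}
\nu+\sum_ii\lambda_it^i=\nu\exp\Bigl(\sum_i(\sigma^{-1}-1)\lambda_i\,t^i\Bigr)
+bt+ct^2\exp\Bigl(\sum_i(\sigma-1)\lambda_i\,t^i\Bigr).
\ee
If $\deg\lambda_i>0$, then $i\lambda_i+\nu(1-\sigma^{-1})\lambda_i$ has the same
degree as $\lambda_i$. So (\ref{log}) gives $\deg\lambda_i\le1+i\eta$ by
induction. Let $\lambda_i^*=\lim\lambda_i(\nu)/\nu^{1+i\eta}$, and put
$$Y(s)=1+\sum_ii\lambda_i^*s^i,\qquad Z(s)=s\exp\sum_i(1+i\eta)\lambda_i^*s^i .$$
Substitute $t=s\nu^{-\eta}$ and let $\nu\to+\infty$. Coefficientwise in $s$ we have
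$$\frac{(t\partial)^j\psi_\nu}{\nu^j\psi_\nu}\to Y^j,\qquad
\nu^{\pm\eta}\,\frac{\psi_{\nu\pm1}}{\psi_\nu}\to Z^{\pm1}.$$
Thus (\ref{log}) gives $Y=s\,q(Z)/Z$, while $sZ'/Z=Y+\eta sY'$ by definition. In
terms of $\xi=sY^\eta$ these relations read
\be\label{curve}
Y^{1+\eta}=\frac{\xi\,q(Z)}{Z},\qquad Y=\frac{dZ/Z}{d\xi/\xi}.
\ee

Suppose that $\eta>0$, so that $(q_1,q_2)\ne(0,0)$. Since $\deg g_i\le m$, the
maximum $e=\max_i(\deg g_i-i\eta)$ exists and is attained for finitely many $i$.
Divide (\ref{R}) by $\nu^e\psi_\nu$ and pass to the limit. The left side tends to
$Y^eG(\xi)$, where $G\ne0$ is a polynomial with $G(0)=0$. Hence $e+\eta=\deg r$
and $Y^eG(\xi)=\kappa Z$ for a constant $\kappa\ne0$. With the integer
$N=2+2\eta$ we deduce from (\ref{curve}) that
$$\xi^{2e}G(\xi)^N=\kappa^NZ^{N+2e}q(Z)^{-2e}.$$
As $N+2e=2\deg r+2>0$, the left side is a nonconstant polynomial in $\xi$. So
$\xi$ and $Z$ are nonconstant meromorphic functions on a compact Riemann surface.
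By (\ref{curve}), $Y$ is meromorphic on it as well, and $Y^N=(\xi q(Z)/Z)^2$.

Consider a pole of $\xi$. There $d\xi/\xi$ has a simple pole and $dZ/Z$ has at
most a simple pole, so $Y$ is finite. Therefore $q(Z)/Z$ vanishes. Since
$(q_1,q_2)\ne(0,0)$, the value of $Z$ is a finite zero $Z_0\neq0$ of $q$, say of
multiplicity $\mu$. If $Z-Z_0$ vanishes to order $k$, then so does $Y$, by the
second relation in (\ref{curve}). The first relation now gives
$(1+\eta)k<\mu k$. Hence $\mu=2$ and $\eta=\frac12$. But then $q_1=0$, because
$\deg b$ is an integer, and $q$ has no double zero. This contradiction shows
that $\eta=0$.

\medskip
{\bf Step 4.} {\em The functional $u$ is admissible.}

\medskip
We may now write $b=q_1\nu+\ell_0+O(\nu^{-1})$, $c=q_2\nu+\ell_1+O(\nu^{-1})$ and
$\lambda_i=\lambda_i^*\nu+\mu_i+O(\nu^{-1})$. Put
$H=t\exp\sum_i\lambda_i^*t^i$ and $A=\exp\sum_i\mu_it^i$. The terms of order
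$\nu$ and of order $1$ in (\ref{log}) are exactly the equations (\ref{HA}). With
$z=H(t)$ we have
$$\psi_\nu=A\,z^\nu\phi_\nu(z),\qquad\phi_\nu(z)=1+O(\nu^{-1}).$$
The coefficients of $(H/t)^{\pm\nu}$ are polynomials in $\nu$. So by step 2,
$\tau_0$ is the least common denominator of the coefficients of $\phi_\nu$.
Consequently $\tau_0(\nu)\phi_\nu(z)$ is a monic polynomial in $\nu$ of degree
$k=\deg\tau_0$ over $\C[[z]]$. In other words,
$$\tau_0(\nu)z^\nu\phi_\nu(z)=Wz^\nu,\qquad
W=\theta^k+\sum_{j<k}W_j(z)\theta^j,\quad W_j\in\C[[z]].$$

We show that the $W_j$ are rational. Transfer $R$ to the variable $z$ as in
section 4. Then $RWz^\nu=\rho(\nu)Wz^{\nu+1}$, where
$\rho(\nu)=r(\nu)\tau_0(\nu)/\tau_0(\nu+1)$. The coefficients of $Wz^{\nu+1}$ are
polynomials in $\nu$ without a common zero. So $\rho$ is a polynomial and
$$RW=Wz\rho(\theta).$$
By the method of Frobenius, the kernel of $W$ on formal series in powers
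$z^{\alpha+j}$ and $\log z$ has dimension $k$. The operator $z\rho(\theta)$
preserves this kernel and raises the least real part of the exponents by at
least one. Hence it is nilpotent there, and
$\rho(\theta)\rho(\theta+1)\cdots\rho(\theta+k-1)$ annihilates the kernel. So
every solution of $W$ is a {\em finite} sum of terms $z^\alpha\log^jz$.

By Cramer's rule, $W_j$ times the nonzero Wronskian of a basis of solutions is
again such a finite sum. Separating the powers of $\log z$ and the classes of
exponents modulo $\Z$, we see that $W_j$ is rational. All solutions have moderate
growth, so by Fuchs' criterion $W$ has only regular singular points. In
particular the $W_j$ are bounded at infinity.

Next we locate their poles. Expand $\phi_\nu=\sum_{j\ge0}h_j(z)\nu^{-j}$, with
$h_0=1$. The $h_j$ are rational, and the $W_j$ are linear combinations of them.
Equation (\ref{rec}) reads
$$q\,\frac{d\phi_\nu}{dz}=\frac\nu z(\phi_{\nu-1}-\phi_\nu)+cz(\phi_{\nu+1}-\phi_\nu)
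+\bigl[b-q_1\nu-\ell_0+(c-q_2\nu-\ell_1)z\bigr]\phi_\nu .$$
So $qh_j'$ is a combination of $h_0,\ldots,h_j$ with coefficients in
$\C[z,z^{-1}]$. The $h_j$ are regular at $0$, and induction shows that all their
finite poles are zeros of $q$.

Let $s(z)$ be the least common denominator of the $W_j$, with $s(0)=1$, and let
$L=\deg s$. The coefficients of $sW$ are polynomials of degree at most $L$. Since
$f_n=\psi_n$, we have
$$V=\Bigl\{\frac{A}{s(H)}\,\pi(H):\pi\in U\Bigr\},\qquad U=sW\,\C[z].$$
The function $A/s(H)$ satisfies (\ref{HA}) with $\ell$ replaced by $\ell-qs'/s$,
which is again a polynomial of degree at most one. The polynomials $sWz^n$ are
linearly independent and have degree at most $n+L$. So $U$ has codimension at
most $L$.

Finally, let $\zeta$ be a zero of $s$ of multiplicity $L_\zeta$, and let
${\cal O}=\C[[z-\zeta]]$. As $\zeta$ is a regular singular point, $sW$ maps
$(z-\zeta)^N{\cal O}$ bijectively onto $(z-\zeta)^{N+L_\zeta-k}{\cal O}$ for
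large $N$. As $\zeta\ne0$, all $k$ solutions are holomorphic at $\zeta$. So the
kernel of $sW$ on ${\cal O}$ has dimension $k$, and its cokernel has dimension
$k+(L_\zeta-k)=L_\zeta$. This gives $L_\zeta$ independent local functionals at
$\zeta$ which vanish on $U$. Altogether we obtain $L$ independent functionals,
and their common kernel must be $U$. Thus (\ref{adm}) holds, and theorem 1 is
proved. \hfill$\Box$

\section{Some remarks}

By theorems 1 and 3, a functional which admits type one has $d=0$. By theorem 2
it then admits type zero. So the first solutions outside the Meixner class have
type two.

More generally, each type occurs in only finitely many families. If all elements
of $U$ vanish at $\zeta$, the factor $1-z/\zeta$ can be moved into $A$. So we may
assume that $0$ is not a gap, and then every gap is at most $d$. In the cases
(iii)--(v) the gaps and the parameters $a$ and $\beta$ determine $u$ up to
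equivalence. In case (ii) with $\deg p=e\ge0$ the gaps are $e+1,\ldots,\beta+2e$.
Hence $d=(e+1)(\beta+e)$, which bounds both $\beta$ and $e$.

As an example, take the weight $x^\alpha e^{-x}/\Gamma(\alpha+1)+N\delta(x)$ with
$\alpha>-1$ and $N>0$. Here $f=(1-t)^{-\alpha-1}+N$, so a finite type is admitted
if and only if $\alpha\in\N$. In that case, up to a constant factor,
$$\tau(\nu)=1+N\binom{\nu+\alpha}{\alpha+1}.$$
The difference $\tau(\nu+1)-\tau(\nu)=N\binom{\nu+\alpha}{\alpha}$ vanishes only
at points where $\tau=1$. By theorem 2 the least type is exactly $2\alpha+2$. For
comparison, the differential equation of \cite{KK} for these polynomials has
order $2\alpha+4$.

For the discrete weight $(x-1)(x-2)a^x/x!$ with $a>0$, the polynomial $\tau$ is a
multiple of $(\nu-a)^2+\nu$. Its zeros differ by $\pm\sqrt{1-4a}\ne\pm1$, so the
least type is exactly four.

None of the functions (i)--(v) is entire of exponential type. Hence the
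orthogonal polynomials of every positive measure with infinite compact support
have infinite type in every normalization.

Finally, the type does not change if (\ref{J}) is expanded in powers of the
forward difference $\Delta=e^D-1$, because $D$ and $\Delta$ are power series in
each other. So theorems 1--3 also solve the corresponding problem for difference
operators of finite or infinite order.

\begin{thebibliography}{99}

\bibitem{AlSalam} W.A. Al-Salam, Characterization theorems for orthogonal
polynomials, in: {\em Orthogonal Polynomials: Theory and Practice}, Kluwer, 1990,
1--24.

\bibitem{BHY} B. Bakalov, E. Horozov and M. Yakimov, General methods for
constructing bispectral operators, {\em Phys. Lett. A} 222 (1996), 59--66.

\bibitem{CH} R.C. Cannings and M.P. Holland, Right ideals of rings of
differential operators, {\em J. Algebra} 167 (1994), 116--141.

\bibitem{CS} K. Castillo and B. Shapiro, The solution of the Bochner--Krall
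problem, arXiv:2611.11742.

\bibitem{D1} A.J. Dur\'an, Orthogonal polynomials satisfying higher-order
difference equations, {\em Constr. Approx.} 36 (2012), 459--486.

\bibitem{D2} A.J. Dur\'an, New examples of Krall--Meixner and Krall--Hahn
polynomials, with applications to the construction of exceptional Meixner and
Laguerre polynomials, arXiv:2104.01349.

\bibitem{DdI} A.J. Dur\'an and M.D. de la Iglesia, Constructing bispectral
orthogonal polynomials from the classical discrete families of Charlier, Meixner
and Krawtchouk, {\em Constr. Approx.} 41 (2015), 49--91.

\bibitem{ES} Y. Esstafa and R. Sfaxi, Hahn-type orthogonality for the resolvent
delta operator ${\cal L}=D(I-D)^{-1}$, arXiv:2609.31805.

\bibitem{Goldberg} J.L. Goldberg, On the Sheffer A-type of polynomials generated
by $A(t)\psi[xB(t)]$, {\em Proc. Amer. Math. Soc.} 17 (1966), 170--173.

\bibitem{GHH} F.A. Gr\"unbaum, L. Haine and E. Horozov, Some functions that
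generalize the Krall--Laguerre polynomials, {\em J. Comput. Appl. Math.} 106
(1999), 271--297.

\bibitem{HI} L. Haine and P. Iliev, Commutative rings of difference operators and
an adelic flag manifold, {\em Internat. Math. Res. Notices} (2000), 281--323.

\bibitem{HR} W.N. Huff and E.D. Rainville, On the Sheffer A-type of polynomials
generated by $\phi(t)f(xt)$, {\em Proc. Amer. Math. Soc.} 3 (1952), 296--299.

\bibitem{Ismail} M.E.H. Ismail, {\em Classical and Quantum Orthogonal Polynomials
in One Variable}, Cambridge University Press, 2005.

\bibitem{Karr} M. Karr, Summation in finite terms, {\em J. ACM} 28 (1981),
305--350.

\bibitem{KK} J. Koekoek and R. Koekoek, On a differential equation for
Koornwinder's generalized Laguerre polynomials, {\em Proc. Amer. Math. Soc.} 112
(1991), 1045--1054.

\bibitem{LM} A.F. Loureiro and P. Maroni, Quadratic decomposition of Appell
sequences, {\em Expo. Math.} 26 (2008), 177--186.

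\bibitem{MM} P. Maroni and T.A. Mesquita, Appell polynomial sequences with
respect to some differential operators, arXiv:1404.3615.

\bibitem{Meixner} J. Meixner, Orthogonale Polynomsysteme mit einer besonderen
Gestalt der erzeugenden Funktion, {\em J. London Math. Soc.} 9 (1934), 6--13.

\bibitem{Sheffer} I.M. Sheffer, Some properties of polynomial sets of type zero,
{\em Duke Math. J.} 5 (1939), 590--622.

\bibitem{Wilson} G. Wilson, Bispectral commutative ordinary differential
operators, {\em J. Reine Angew. Math.} 442 (1993), 177--204.

\end{thebibliography}

\end{document}
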